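\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathscr H}\newcommand{\G}{\mathcal G}\newcommand{\Co}{\mathcal C}
\newcommand{\V}{\mathcal V}\newcommand{\eps}{\varepsilon}\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{On nonlocal minimal graphs of infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct continuous weak solutions of the nonlocal minimal surface equation whose energy is infinite in every ball, for every dimension $n$, every order $s\in(0,1)$, and every bounded exterior datum. They violate uniqueness and the maximum principle, and they answer a question of Cozzi and Lombardini. We also show that regularity is restored above a critical order of differentiability strictly between $0$ and $s$. For $n\ge2$, its distance from $s$ is comparable to $1-s$ as $s\to1$.
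\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $n\ge1$ and $s\in(0,1)$. The first variation of the fractional perimeter of Caffarelli, Roquejoffre \& Savin~\cite{CRS}, computed at the subgraph of a function $u:\R^n\to\R$, is the operator
\[
\h u(x):=2\,\mathrm{P.V.}\int_{\R^n}G\!\left(\frac{u(x)-u(y)}{|x-y|}\right)\frac{dy}{|x-y|^{n+s}},
\qquad G(t):=\int_0^tg(\tau)\,d\tau,
\]
with $g(t)=g_s(t):=(1+t^2)^{-\frac{n+1+s}2}$. Solutions of $\h u=0$ are known as \emph{nonlocal minimal graphs}.

Since $G$ is bounded, this equation makes sense in distributions for every measurable $u$. Cozzi \& Lombardini~\cite[Theorem~1.10]{CL}, using the regularity theory of Cabr\'e \& Cozzi~\cite{CaCo}, proved that viscosity solutions, smooth solutions, local minimizers, and weak solutions \emph{in the energy space} $W^{s,1}_\loc$ all coincide. After~\cite[Definition~1.5]{CL}, they ask whether every weak solution lies in this space. An affirmative answer would be a Weyl lemma for nonlocal minimal graphs.

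We prove that the answer is negative, even for continuous functions. More precisely:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every Dirichlet problem with bounded datum has infinitely many continuous weak solutions of nowhere finite energy.
\item There are non-constant continuous periodic weak solutions in $\R^n$, already for $n=1$.
\item Weak solutions that are slightly less regular than $W^{s,1}$ do have locally finite energy.
\item The admissible loss in (c) is strictly less than $s$, and is of order exactly $1-s$ when $n\ge2$ and $s\to1$.
\end{enumerate}

\subsection{Motivations}

For the classical minimal surface equation the question does not arise, since the weak formulation already asks for $\nabla u\in L^1_\loc$. For the fractional Laplacian, Weyl's lemma holds. The closest precedent is the $p$-Laplace equation. Iwaniec \& Sbordone~\cite{IS} and Lewis~\cite{Le} showed that distributional solutions slightly below the energy space have finite energy. Colombo \& Tione~\cite{CT} constructed planar solutions of infinite energy, using staircase laminates. For the fractional $p$-Laplacian, positive results are due to Schikorra~\cite{Sc}; see also~\cite{LS}. We know of no earlier counterexample for a nonlocal equation of this kind.

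Our mechanism is unrelated to laminates. When $|u(x)-u(y)|\gg|x-y|$, the operator $\h$ only detects which of the two values is larger. Suppose that $u$ oscillates quickly, with distributions of values $m$ near $x$ and $m'$ near $y$. The average flux from $x$ to $y$ is then approximately
\begin{equation}\label{beta}
\beta(m,m'):=\iint\sgn(r-r')\,m(r)\,m'(r')\,dr\,dr'.
\end{equation}
For a linear equation, the flux would be the difference of the two means. But $\beta(m,m')$ may vanish although the means differ. This is the phenomenon behind the intransitive dice of Steinhaus \& Trybu\l a~\cite{ST}.

We will split a distribution into a loop of distributions with no flux between any two of them, and show that finitely many splittings make all supports as short as we like. Each splitting is realized by a fast oscillation in space, and an elliptic problem removes the remaining error. The general scheme, passing from relaxed to exact solutions through faster and faster oscillations, is that of convex integration; see, e.g.,~\cite{DS}.

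\subsection{Definitions and main results}

As in~\cite{CL}, we allow $g:\R\to(0,\infty)$ to be any bounded, even, continuous function with $\int_0^\infty t\,g(t)\,dt<\infty$. We write $\Co\Omega:=\R^n\setminus\Omega$.

\begin{defn}
A measurable function $u:\R^n\to\R$ is a \emph{weak solution} of $\h u=0$ in an open set $\Omega$ if
\[
\int_{\R^n}\int_{\R^n}G\!\left(\frac{u(x)-u(y)}{|x-y|}\right)\big(v(x)-v(y)\big)\frac{dx\,dy}{|x-y|^{n+s}}=0
\quad\mbox{for every }v\in C^\infty_c(\Omega).
\]
\end{defn}

Our main result concerns the Dirichlet problem, which has exactly one minimizer by~\cite[Theorem~1.3]{CL}.

\begin{theorem}\label{thmD}
Let $\Omega\subseteq\R^n$ be a bounded open set with Lipschitz boundary, $\varphi\in L^\infty(\Co\Omega)$, and $M_0>0$. There exists a weak solution $u$ of $\h u=0$ in $\Omega$, equal to $\varphi$ in $\Co\Omega$, such that
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
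\item $u$ is bounded and continuous in $\Omega$;
\item $u\notin W^{\sigma,1}(B)$ for every ball $B\subseteq\Omega$ and every $\sigma\in(0,1)$;
\item $\inf_\Omega u<-M_0$ and $\sup_\Omega u>M_0$.
\end{enumerate}
\end{theorem}

Thus uniqueness and the maximum principle fail for continuous weak solutions, even when $\varphi=0$. By~\cite[Theorem~1.8]{CL}, these functions are not viscosity solutions in any ball. The same method gives entire solutions.

\begin{theorem}\label{thmP}
There exists a continuous $\Z^n$-periodic weak solution of $\h u=0$ in $\R^n$ which belongs to $W^{\sigma,1}(B)$ for no ball $B$ and no $\sigma\in(0,1)$.
\end{theorem}

For $g=g_s$, smooth entire solutions are affine when $n\le2$, by Figalli \& Valdinoci~\cite{FV}, and bounded ones are constant in every dimension~\cite{CaCo}. Theorem~\ref{thmP} shows that neither statement extends to continuous weak solutions.

Next, we ask how much differentiability rules out these examples.

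\begin{theorem}\label{thmT}
There exist constants $c_n,C_n>0$, depending only on $n$, and $\sigma_0>0$, depending only on $n$ and $s$, for which the following statements hold.
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item Let $\sigma=s-c_n\,s(1-s)$. Every weak solution of $\h u=0$ in an open set $\Omega$ which lies in $W^{\sigma,1}_\loc(\Omega)$ also lies in $W^{s,1}_\loc(\Omega)$.
\item Let $\Omega$ and $\varphi$ be as in Theorem~\ref{thmD}, and let $0<\sigma<\sigma_0$. There exists a weak solution of $\h u=0$ in $\Omega$, equal to $\varphi$ in $\Co\Omega$, which lies in $W^{\sigma,1}(\Omega)\setminus W^{s,1}_\loc(\Omega)$.
\item If $n\ge2$, the conclusion of $(ii)$ also holds whenever $0<\sigma<s-C_n(1-s)$.
\end{enumerate}
\end{theorem}

For $g=g_s$, the solutions in $(i)$ are smooth and have locally $s$-minimal subgraphs, by~\cite[Theorem~1.10]{CL}. Let $\sigma_*$ be the infimum of the exponents $\sigma$ for which the implication in $(i)$ is true. Then $0<\sigma_*<s$ always, and
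\[
c_n\,s(1-s)\le s-\sigma_*\le C_n(1-s)\quad\mbox{if }n\ge2.
\]
We do not determine the exact value of $\sigma_*$, nor whether H\"older continuous counterexamples exist.

\subsection{Organization of the paper}

Section~\ref{secaux} contains the notation and the splitting lemma. In Section~\ref{secbound} we prove Theorem~\ref{thmT}$(i)$. Section~\ref{secrel} studies the relaxed equation, and Section~\ref{seccont} contains the proofs of Theorems~\ref{thmD} and~\ref{thmP}. The rest of Theorem~\ref{thmT} is obtained in Section~\ref{secsob}, by a separate variational argument. Appendix~\ref{app} states the known results that we use.

\section{Auxiliary results}\label{secaux}

\subsection{Notation and elementary estimates}

In double integrals we write
\[
\ell:=|x-y|,\qquad Dv:=v(x)-v(y),\qquad d\kappa:=\ell^{-n-s}\,dx\,dy,\qquad [v]:=\iint|Dv|\,d\kappa.
\]
The domain is $\R^{2n}$ unless specified otherwise, and $\mathcal Q(\Omega):=\R^{2n}\setminus(\Co\Omega)^2$. We recall that $\kappa(\Omega\times\Co\Omega)<\infty$ if $\Omega$ is bounded and Lipschitz.

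Multiplying $g$ by a constant, we assume that $G(+\infty)=1$. Let $\G(t):=\int_0^tG$ and $\lambda:=\int_0^\infty t\,g(t)\,dt$. Then $|G|\le1$ and
\begin{equation}\label{Gest}
\int_0^\infty(1-G)=\lambda,\qquad 0\le|t|-t\,G(t)\le\lambda,\qquad |t|-\lambda\le\G(t)\le|t|.
\end{equation}

For $v\in L^1(\R^n)$ and $r>0$, set $S_v(r):=\sup_{|h|\le r}\|v(\cdot+h)-v\|_{L^1}$. Write $h=z+(h-z)$, use the triangle inequality, and average over $2r<|z|<3r$. This gives
\begin{equation}\label{Sest}
r^{-s}S_v(r)\le C\iint_{r<\ell\le4r}|Dv|\,d\kappa,
\end{equation}
with $C$ depending only on $n$.

\subsection{Splittings without flux}

Let $\T:=\R/\Z$. The form $\beta$ in~\eqref{beta} is bilinear and antisymmetric on $L^1(0,1)$, and $|\beta(m,m')|\le\|m\|_{L^1}\|m'\|_{L^1}$. The next lemma is the core of the construction.

\begin{lemma}\label{split}
For every $\varrho\in(0,1)$ there exist an integer $J\ge1$, a Lipschitz function $\tau:\T^J\to[0,1]$, and Lipschitz maps $m_k:\T^k\to L^\infty(0,1)$, $k=0,\dots,J$, whose values are probability densities, with the following properties. We have $m_0\equiv1$ and, for $1\le k\le J$, $\theta\in\T^{k-1}$, and $z,z'\in\T$,
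\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item $\int_\T m_k(\theta,z)\,dz=m_{k-1}(\theta)$;
\item $\|m_k(\theta,z)-m_{k-1}(\theta)\|_{L^1}\le1/4$;
\item $\beta\big(m_k(\theta,z),m_k(\theta,z')\big)=0$.
\end{enumerate}
Moreover, $m_J(\theta)$ vanishes outside $[\tau(\theta)-\varrho,\tau(\theta)+\varrho]$ for every $\theta\in\T^J$.
\end{lemma}

\begin{proof}
Fix an integer $N\ge2/\varrho$ and divide $[0,1]$ into the intervals
\[
I_j:=\Big[\tfrac{j-1/2}N,\tfrac{j+1/2}N\Big]\cap[0,1],\qquad j=0,\dots,N.
\]

\smallskip\noindent\emph{Step 1. Small changes of the masses of the $I_j$'s can be made without flux.}
Let $m=\sum_jp_j\nu_j$, where $p\in\R^{N+1}$ is a probability vector and $\nu_j$ is a bounded probability density on $I_j$, with distribution function $\rho_j$. Put $b_j:=(p_j-\frac1{4N})_+$. Since $\sum_jb_j\ge1/2$, we have $b\cdot p\ge|b|^2\ge\frac1{8N}$.

For $a\in\R^{N+1}$ and a Lipschitz function $\psi$ on $[0,1]$ with zero mean, let
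\[
m[a,\psi]:=\sum_j\big(a_j+b_j\,\psi\circ\rho_j\big)\nu_j.
\]
This function has integral $a_j$ on $I_j$. Set $\beta_0(a,a'):=\sum_{i,j}\sgn(i-j)a_ia_j'$. Changing variables through $\rho_j$ in each $I_j$, we find
\begin{equation}\label{betaform}
\beta\big(m[a,\psi],m[a',\psi']\big)=\beta_0(a,a')+(b\cdot a')\beta(\psi,1)-(b\cdot a)\beta(\psi',1)+|b|^2\beta(\psi,\psi').
\end{equation}

Write $\mathsf c_k:=\cos2\pi kr$ and $\mathsf s_k:=\sin2\pi kr$ for $k\ge1$. A direct computation gives $\beta(\mathsf s_k,1)=-\frac1{\pi k}$ and $\beta(\mathsf c_k,\mathsf s_k)=-\frac1{2\pi k}$. Up to antisymmetry, all other pairings among $1$, $\mathsf c_k$, $\mathsf s_l$ vanish. For $i=0,\dots,N$ define
\[
e_*:=-\pi\mathsf s_1,\qquad e_i:=\mathsf c_{2i+2},\qquad e_i':=2\pi\big((2i+3)\mathsf s_{2i+3}-(2i+2)\mathsf s_{2i+2}\big).
\]
Then $\beta(e_*,1)=\beta(e_i,e_i')=1$. Up to antisymmetry, all other pairings among $1,e_*,e_i,e_j'$ vanish.

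For $q,q'\in\R^{N+1}$, consider the linear form and the antisymmetric bilinear form
\[
\alpha(q):=-\frac{\beta_0(q,p)}{b\cdot p},\qquad
\sum_{i,j}\gamma_{ij}q_iq_j':=-\frac{\beta_0(q,q')+(b\cdot q')\alpha(q)-(b\cdot q)\alpha(q')}{|b|^2},
\]
and let
\[
\psi_q:=\alpha(q)e_*+\sum_iq_ie_i+\frac12\sum_{i,j}\gamma_{ij}q_je_i',\qquad h_q:=m[q,\psi_q].
\]
Then $\beta(\psi_q,1)=\alpha(q)$ and $\beta(\psi_q,\psi_{q'})=\sum_{i,j}\gamma_{ij}q_iq_j'$. Since $m=m[p,0]$, formula~\eqref{betaform} yields $\beta(h_q,m)=\beta(h_q,h_{q'})=0$. Hence
\begin{equation}\label{iso}
\beta(m+h_q,m+h_{q'})=0.
\end{equation}

The map $q\mapsto h_q$ is linear. The coefficients of $\psi_q$ are Lipschitz functions of $p$, bounded by $C(N)|q|$. Thus there is $\eps_N\in(0,\frac1{8N})$, depending only on $N$, with the following property. If $|q|\le\eps_N$ and $p+q$ is a probability vector, then $\|h_q\|_{L^1}\le1/4$ and
\begin{equation}\label{update}
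m+h_q=\sum_j(p_j+q_j)\nu_j',\qquad
\nu_j':=\bigg(1+\frac{b_j\,\psi_q\circ\rho_j}{\max\{p_j+q_j,\frac1{8N}\}}\bigg)\nu_j,
\end{equation}
where each $\nu_j'$ is again a bounded probability density on $I_j$. Here we used that $p_j+q_j\ge\frac1{8N}$ whenever $b_j>0$. If $p$, $q$, and $\nu_j\in L^\infty$ are Lipschitz functions of a parameter in a torus, so is $\nu_j'$.

\smallskip\noindent\emph{Step 2. Small changes suffice to concentrate the masses.}
For $\vartheta\in\T$, let $\tau_0(\vartheta):=2\dist(\vartheta,\Z)$ and let $P_0(\vartheta)$ be the probability vector with entries $(1-|N\tau_0(\vartheta)-j|)_+$. Its mean over $\T$ is $\bar p:=(|I_0|,\dots,|I_N|)$. Choose $\eps>0$ with $2\eps\,\mathrm{Lip}(P_0)\le\eps_N$ and define
\[
P_{k+1}(\vartheta):=\int_\T P_k(\vartheta+\eps\cos2\pi z)\,dz.
\]
This averaging preserves the mean and does not increase the Lipschitz constant. It multiplies every other Fourier coefficient by a number of modulus less than $1$. Therefore $P_k\to\bar p$ uniformly, and we fix $J$ with $|P_{J-1}-\bar p|\le\eps_N$.

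Set $p^0:=\bar p$ and, for $1\le k\le J$ and $\theta\in\T^k$,
\[
p^k(\theta):=P_{J-k}(\vartheta_k),\qquad\vartheta_k:=\theta_1+\eps\sum_{i=2}^k\cos2\pi\theta_i.
\]
The increment $q^k:=p^k-p^{k-1}$ satisfies $|q^k|\le\eps_N$ and has zero mean in $\theta_k$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Start from $p=\bar p$ and $\nu_j=\chi_{I_j}/|I_j|$, so that $m_0\equiv1$. Apply~\eqref{update} successively with $q=q^1,\dots,q^J$ to define $m_1,\dots,m_J$. Property $(i)$ follows from the linearity of $h_q$, property $(ii)$ from Step~1, and $(iii)$ from~\eqref{iso}. The masses of $m_J$ are given by $P_0(\vartheta_J)$. Hence $m_J$ is supported within distance $\frac3{2N}$ of $\tau:=\tau_0(\vartheta_J)$.
\end{proof}

\section{An a priori bound. Proof of Theorem~\ref{thmT}$(i)$}\label{secbound}

\noindent
We test the equation with a mollification of the solution and then use Widman's hole-filling trick.

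Let $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. Set $U:=\eta u\in W^{\sigma,1}(\R^n)$ and $\xi:=G(Du/\ell)$. Since $DU=\eta(x)Du+u(y)D\eta$, estimate~\eqref{Gest} gives
\[
0\le|DU|-\xi\,DU\le\lambda\,\ell\,\eta(x)+2|u(y)|\,|D\eta|.
\]
The right-hand side is $\kappa$-integrable on $\{\ell<r\}$ for small $r$, and $|DU|$ is $\kappa$-integrable on $\{\ell\ge r\}$. Thus
\[
C_0:=\iint\big(|DU|-\xi\,DU\big)\,d\kappa<\infty.
\]

Let $Y(\eps):=\iint_{\ell>\eps}|DU|\,d\kappa$ and let $U_\eps$ be a standard mollification of $U$. For small $\eps$ we have $U_\eps\in C_c^\infty(\Omega)$, so that $\iint\xi\,DU_\eps\,d\kappa=0$. Consequently,
\begin{align*}
Y(\eps)&\le C_0+\iint_{\ell>\eps}\xi\,D(U-U_\eps)\,d\kappa-\iint_{\ell\le\eps}\xi\,DU_\eps\,d\kappa\\
&\le C_0+C\left(\frac{\eps^{-s}}s\|U-U_\eps\|_{L^1}+\frac{\eps^{1-s}}{1-s}\|\nabla U_\eps\|_{L^1}\right).
\end{align*}
Both $\|U-U_\eps\|_{L^1}$ and $\eps\|\nabla U_\eps\|_{L^1}$ are at most $CS_U(\eps)$. By~\eqref{Sest},
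\[
Y(\eps)\le C_0+K\big(Y(\eps)-Y(4\eps)\big),\qquad K:=\frac{C}{s(1-s)},
\]
where $C\ge1$ depends only on $n$. Equivalently, $Y(4\eps)-C_0\le(1-K^{-1})(Y(\eps)-C_0)$.

Since $Y(\eps)\le\eps^{\sigma-s}[U]_{W^{\sigma,1}}$, iterating $k$ times gives
\[
Y(\eps)-C_0\le\big((1-K^{-1})4^{s-\sigma}\big)^k\eps^{\sigma-s}[U]_{W^{\sigma,1}}.
\]
With $c_n:=(C\log4)^{-1}$ we have $4^{s-\sigma}=e^{1/K}$, and the right-hand side tends to $0$ as $k\to\infty$. Hence $Y(\eps)\le C_0$ for all small $\eps$, and $U\in W^{s,1}(\R^n)$. \qed

\section{The relaxed equation}\label{secrel}

\noindent
Let $\Omega$ and $\varphi$ be as in Theorem~\ref{thmD}. Fix $M\ge1$ and let $\bar\mu$ be the uniform probability measure on $I:=[-M,M]$.

\subsection{States and corrections}

A \emph{state} is a measurable family $\mu=(\mu_x)_{x\in\R^n}$ of probability measures on $I$ with $\mu_x=\delta_0$ for $x\in\Co\Omega$. Its \emph{flux} is
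\[
\Xi_\mu(x,y,h):=\iint G\!\left(\frac{t-t'+h}{|x-y|}\right)d\mu_x(t)\,d\mu_y(t').
\]
The flux is strictly increasing in $h$, is bounded by $1$ in modulus, and satisfies $\Xi_\mu(y,x,-h)=-\Xi_\mu(x,y,h)$. We usually omit the arguments $x,y$.

We write $\mu^j\rightharpoonup\mu$ if the measures $d\mu^j_x(t)\,dx$ converge weakly on $\overline\Omega\times I$, and we fix a distance $\mathsf d$ inducing this convergence. As usual for Young measures, the convergence extends to test functions that are measurable in $x$, continuous in $t$, and dominated by an integrable function of $x$. The same holds for the products $\mu^j_x\otimes\mu^j_y$. As $G$ is bounded and Lipschitz, it follows that, if $\mu^j\rightharpoonup\mu$ and $w_j\to w$ a.e., then
\begin{equation}\label{limit}
\iint\Xi_{\mu^j}(Dw_j)\,Dv\,d\kappa\longrightarrow\iint\Xi_\mu(Dw)\,Dv\,d\kappa\quad\mbox{for every }v\in C_c^\infty(\Omega).
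\end{equation}

Let $\V$ be the space of functions in $W^{s/2,2}(\R^n)$ that vanish in $\Co\Omega$, with squared norm $\iint|Dv|^2d\kappa$. It embeds in $L^2(\Omega)$, and $C_c^\infty(\Omega)$ is dense in it; see~\cite[Appendix~A]{CL}.

\begin{defn}
Let $L\ge1$. A state $\mu$ is \emph{$L$-regular} if
\begin{enumerate}[label=$(\mathrm R\arabic*)$,leftmargin=*]
\item $\mu_x$ has a density bounded by $L$ for $x\in\Omega$, and $\mu_x=\bar\mu$ if in addition $\dist(x,\partial\Omega)<1/L$;
\item $|\Xi_\mu(x,y,0)|\le L\ell$ for all $x\ne y$;
\item $\Xi_\mu(x,y,h)-\Xi_\mu(x,y,0)\ge h/L$ for $0\le h\le1$ and $x,y\in\Omega$ with $0<\ell<1/L$.
\end{enumerate}
A \emph{correction} for such a state is a bounded function $w$, continuous in $\Omega$ and equal to $\varphi$ in $\Co\Omega$, such that $w\chi_\Omega\in\V$ and
\begin{equation}\label{corr}
\iint\Xi_\mu(Dw)\,Dv\,d\kappa=0\quad\mbox{for every }v\in\V.
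\end{equation}
\end{defn}

By (R1), we have $0\le\partial_h\Xi_\mu\le2L$ on $\mathcal Q(\Omega)$. Together with (R2), this shows that $\Xi_\mu(Dw)\in L^2(\mathcal Q(\Omega),\kappa)$, so~\eqref{corr} makes sense.

The following criterion for regularity does not ask the state to vary slowly in $x$.

\begin{lemma}\label{crit}
Let $L_0\ge1$ and let $\Theta:\Omega\times[0,1]\to I$ be $L_0$-Lipschitz, with $\partial_r\Theta\ge1/L_0$. For $x\in\Omega$, let $f(x)\le L_0$ be a probability density on $(0,1)$, and let $\mu_x$ be its push-forward under $\Theta(x,\cdot)$. Assume that $\mu_x=\bar\mu$ when $\dist(x,\partial\Omega)<1/L_0$, and that
\begin{equation}\label{fcond}
|\beta(f(x),f(y))|\le L_0\ell,\qquad\|f(x)-f(y)\|_{L^1}\le1\qquad\mbox{for }x,y\in\Omega,\ \ell<1/L_0.
\end{equation}
Then $\mu$ is $L$-regular, with $L$ depending only on $L_0$, $M$, and $g$.
\end{lemma}

\begin{proof}
The density of $\mu_x$ is at most $L_0^2$, which gives (R1). Condition (R2) is trivial for $\ell\ge1/L_0$. If $\ell<1/L_0$ and one of the points lies outside $\Omega$, then $\Xi_\mu(x,y,0)=0$ because $\bar\mu$ is even.

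So let $x,y\in\Omega$ with $\ell<1/L_0$. Write $\Theta(x,r)-\Theta(y,r')=Z+e$, where $Z:=\Theta(x,r)-\Theta(x,r')$ and $|e|\le L_0\ell$. Under $f(x)\otimes f(y)$, the variable $Z$ has a density bounded by $L_0^2$, and $\sgn Z=\sgn(r-r')$. By~\eqref{Gest},
\[
|\Xi_\mu(x,y,0)-\beta(f(x),f(y))|\le L_0^2\,\ell\int_\R\sup_{|a|\le L_0}|G(t+a)-\sgn t|\,dt\le L_0^2(4L_0+2\lambda)\,\ell.
\]
This proves (R2).

For (R3), let $0<h\le1$ and $\varrho:=\max\{h,\ell\}$. If $-\varrho\le Z\le0$, the interval with endpoints $(Z+e)/\ell$ and $(Z+e+h)/\ell$ meets $[-L_0-1,L_0+1]$ in a set of length at least $h/\varrho$. Thus
\[
G\Big(\frac{Z+e+h}\ell\Big)-G\Big(\frac{Z+e}\ell\Big)\ge c\,\frac h\varrho\quad\mbox{on }\{-\varrho\le Z\le0\},
\]
and this difference is positive everywhere. The function $\underline f:=\min\{f(x),f(y)\}$ has integral at least $1/2$. Divide $I$ into at most $3M/\varrho$ intervals of length at most $\varrho$. By the Cauchy--Schwarz inequality, $\{|Z|\le\varrho\}$ has $\underline f\otimes\underline f$-measure at least $\varrho/(12M)$. By symmetry, half of this measure lies in $\{Z\le0\}$, and (R3) follows.
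\end{proof}

\subsection{Stability of corrections}

\begin{prop}\label{stab}
The state $\mu^0$, equal to $\bar\mu$ throughout $\Omega$, has a correction $w_0$ with $|w_0|\le\|\varphi\|_{L^\infty}$.

Moreover, let $\mu^j$ and $\mu$ be $L$-regular states with $\mu^j\rightharpoonup\mu$, and let $w$ be a correction for $\mu$. Then, for large $j$, the state $\mu^j$ has a correction $w_j$, and $\|w_j-w\|_{L^\infty}\to0$.
\end{prop}

\begin{proof}
We start with the second statement. Let $A:=2\|w\|_{L^\infty(\R^n)}+2$ and $T(h):=(|h|-A)_+\sgn h$. We solve the equation for the modified flux $\Xi_j+T$, where $\Xi_j:=\Xi_{\mu^j}$, and then show that $T$ is inactive. Constants do not depend on $j$.

\smallskip\noindent\emph{Step 1. Existence.}
By (R2), the function $R_j(x):=2\int\Xi_j(x,y,0)\,\ell^{-n-s}dy$ is bounded uniformly in $j$. For $v\in\V$, put $\hat v:=v+\varphi\chi_{\Co\Omega}$ and
\[
\mathcal I_j(v):=\iint_{\mathcal Q(\Omega)}\left(\int_0^{D\hat v}\big(\Xi_j(h)-\Xi_j(0)+T(h)\big)\,dh\right)d\kappa+\int_\Omega R_jv\,dx.
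\]
The inner integral is convex in $D\hat v$ and lies between $0$ and $C|D\hat v|^2$. By (R3) and the definition of $T$, it is at least $c|D\hat v|^2$ if $x,y\in\Omega$ and $\ell<1/L$. On the rest of $\mathcal Q(\Omega)$, which has finite $\kappa$-measure, it is at least $\frac14|D\hat v|^2-A^2$.

Hence $\mathcal I_j$ is convex, continuous, and uniformly coercive on $\V$. It has a minimizer $v_j$, and $\{v_j\}$ is bounded in $\V$. The function $w_j:=\hat v_j$ solves
\begin{equation}\label{mod}
\iint(\Xi_j+T)(Dw_j)\,Dv\,d\kappa=0\quad\mbox{for every }v\in\V.
\end{equation}
Equivalently,
\begin{equation}\label{lin}
\iint a_j\,Dw_j\,Dv\,d\kappa=-\int_\Omega R_jv\,dx,\qquad a_j:=\frac{\Xi_j(Dw_j)-\Xi_j(0)+T(Dw_j)}{Dw_j},
\end{equation}
with $a_j:=1$ where $Dw_j=0$. The coefficient $a_j$ is symmetric. It satisfies $0\le a_j\le C$ on $\mathcal Q(\Omega)$, and $a_j\ge c$ if $x,y\in\Omega$ and $\ell<1/L$.

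\smallskip\noindent\emph{Step 2. Interior convergence.}
Test~\eqref{lin} with $v:=(w_j-k)_+$, where $k>\|\varphi\|_{L^\infty}+A$. The integrand on the left is non-negative. Keeping only the contribution of $T$ on $\Omega\times\Co\Omega$, we get
\[
c\,(k-\|\varphi\|_{L^\infty}-A)\int v\le\|R_j\|_{L^\infty}\int v.
\]
So $v=0$ for some $k$ independent of $j$. The same argument gives a bound from below.

We can now apply Proposition~\ref{holder} in any ball $B\Subset\Omega$, after setting $a_j:=1$ outside $\mathcal Q(B)$. It shows that the $w_j$'s are locally equicontinuous in $\Omega$. Let $\tilde w$ be the limit of a subsequence. Then $\tilde w\chi_\Omega\in\V$. By~\eqref{limit}, dominated convergence, and density, $\tilde w$ solves~\eqref{mod} with $\Xi_\mu$ in place of $\Xi_j$. So does $w$, since $T(Dw)=0$. Testing with $\tilde w-w$ and using strict monotonicity, we find that $\tilde w=w$. Thus $w_j\to w$ locally uniformly in $\Omega$.

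\smallskip\noindent\emph{Step 3. Convergence near the boundary.}
Let $\Omega'$ and $\Omega''$ consist of the points of $\Omega$ at distance at least $\frac1{2L}$ and $\frac1L$ from $\partial\Omega$, respectively. Fix $\eps\in(0,1)$. For large $j$, the function $v:=(w_j-w-\eps)_+\in\V$ vanishes on $\Omega'$. The states $\mu^j$ and $\mu$ agree outside $\Omega''$, so~\eqref{corr} and~\eqref{mod} give
\begin{equation}\label{bdry}
\iint\big\{(\Xi_j+T)(Dw_j)-(\Xi_j+T)(Dw)\big\}Dv\,d\kappa=2\int_{\Omega\setminus\Omega'}v\,E_j\,dx,
\end{equation}
where
\[
E_j(x):=\int_{\Omega''}(\Xi_\mu-\Xi_j)\big(x,y,w(x)-w(y)\big)\frac{dy}{\ell^{n+s}}.
\]
In this integral $\ell\ge\frac1{2L}$ and $\mu_x=\mu_x^j=\bar\mu$. Hence $E_j(x)$ is the integral of $\mu-\mu^j$ against a function that, as $x$ varies, stays in a compact subset of $C(\Omega''\times I)$. Therefore $E_j\to0$ uniformly in $\Omega\setminus\Omega'$.

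The integrand on the left of~\eqref{bdry} is non-negative. Since $g>0$, the expression in braces is at least $c\eps$ when $v(x)>0$, $y\in\Co\Omega$, and $1\le\ell\le\operatorname{diam}(\Omega)+2$. Thus $c\eps\int v\le o(1)\int v$, and $v=0$ for large $j$. The bound from below is analogous.

We have proved that $w_j\to w$ uniformly. In particular $|Dw_j|<A$ for large $j$, and~\eqref{mod} reduces to~\eqref{corr}.

\smallskip
Finally, $\mu^0$ is regular by Lemma~\ref{crit}, and $\Xi_{\mu^0}(x,y,0)\equiv0$. Carry out Step~1 for this state, with $A:=2\|\varphi\|_{L^\infty}+2$. The right-hand side of~\eqref{lin} vanishes. Testing with $(\pm w_0-\|\varphi\|_{L^\infty})_+$ gives $|w_0|\le\|\varphi\|_{L^\infty}$, so $T$ is inactive. Continuity follows from Proposition~\ref{holder}.
\end{proof}

\section{Continuous solutions. Proofs of Theorems~\ref{thmD} and~\ref{thmP}}\label{seccont}

\subsection{Narrowing a state}

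We call a state $\mu$ a \emph{band} if, for $x\in\Omega$, the measure $\mu_x$ is the push-forward of the Lebesgue measure on $[0,1]$ under $\Theta(x,\cdot)$, where $\Theta:\Omega\times[0,1]\to I$ is Lipschitz, $\inf\partial_r\Theta>0$, and $\Theta(x,r)=M(2r-1)$ for $x$ outside a compact subset of $\Omega$. Then $\supp\mu_x=[\Theta(x,0),\Theta(x,1)]$. Bands are regular by Lemma~\ref{crit}, and $\mu^0$ is a band.

\begin{prop}\label{narrow}
Let $\mu$ be a band with a correction $w$, let $\mathcal K\subseteq\Omega$ be compact, and let $\eps>0$. There exists a band $\mu'$, with a correction $w'$, such that
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item $\supp\mu_x'\subseteq\supp\mu_x$ for every $x\in\Omega$;
\item $\supp\mu'_x$ has length at most $\eps$ for every $x\in\mathcal K$;
\item $\mathsf d(\mu',\mu)+\|w'-w\|_{L^\infty}\le\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta$ be the map defining $\mu$. For a family of densities $f(x)$, we denote by $\mu[f]$ the state obtained by pushing $f(x)$ forward under $\Theta(x,\cdot)$. Thus $\mu=\mu[1]$. Apply Lemma~\ref{split} with $\varrho$ so small that $2\varrho\,\mathrm{Lip}(\Theta)\le\eps$. Choose $\eta_1,\dots,\eta_{J+1}\in C_c^\infty(\Omega;[0,1])$ with $\eta_k=1$ on $\supp\eta_{k+1}$ and $\eta_{J+1}=1$ on $\mathcal K$.

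\smallskip\noindent\emph{Step 1. Adding the oscillations.}
We select integers $\omega_1,\dots,\omega_J$ one at a time. Write $\theta^k(x):=(\omega_1x_1,\dots,\omega_kx_1)\in\T^k$, and define $f_0:=1$ and
\[
F_k(x,z):=f_{k-1}(x)+\eta_k(x)\big\{m_k(\theta^{k-1}(x),z)-m_{k-1}(\theta^{k-1}(x))\big\},\qquad f_k(x):=F_k(x,\omega_kx_1).
\]
By induction, $f_k=m_k(\theta^k)$ where $\eta_k=1$. So $F_k(x,z)$ is a convex combination of $m_{k-1}(\theta^{k-1}(x))$ and $m_k(\theta^{k-1}(x),z)$ on $\supp\eta_k$, and equals $f_{k-1}(x)$ elsewhere. In particular, it is a probability density.

Integrating Lemma~\ref{split}$(iii)$ in $z'$ gives $\beta(m_k(\theta,z),m_{k-1}(\theta))=0$. Therefore
\[
\beta\big(F_k(x,z),F_k(x,z')\big)=0,\qquad\|F_k(x,z)-F_k(x,z')\|_{L^1}\le\frac12,\qquad\int_\T F_k(x,z)\,dz=f_{k-1}(x).
\]
The map $F_k$ is bounded and Lipschitz with values in $L^\infty$, and it does not depend on $\omega_k$. Comparing $F_k(y,\omega_ky_1)$ with $F_k(x,\omega_ky_1)$, we obtain
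\[
|\beta(f_k(x),f_k(y))|\le C\ell,\qquad\|f_k(x)-f_k(y)\|_{L^1}\le\frac12+C\ell,
\]
with $C$ \emph{independent of $\omega_k$}. By Lemma~\ref{crit}, the states $\mu[f_k]$ are $L$-regular with $L$ independent of $\omega_k$. Moreover, $\mu[f_k]\rightharpoonup\mu[f_{k-1}]$ as $\omega_k\to\infty$, by periodic averaging.

Using Proposition~\ref{stab}, we fix $\omega_k$ so large that $\mu[f_k]$ has a correction, and that the state and its correction move by at most $\eps/(J+1)$ in the sense of $(iii)$.

\smallskip\noindent\emph{Step 2. Recovering a band.}
With $\tau$ evaluated at $\theta^J(x)$, define the Lipschitz functions
\[
r^-:=\eta_{J+1}\,(\tau-\varrho)_+,\qquad r^+:=1-\eta_{J+1}\,(1-\tau-\varrho)_+.
\]
The density $f_J(x)$ is supported in $[r^-(x),r^+(x)]$. We have $r^+-r^-\ge\varrho$ everywhere and $r^+-r^-\le2\varrho$ on $\mathcal K$. For $t\in(0,1)$, let
\[
f^t:=(1-t)f_J+t\,\frac{\chi_{[r^-,r^+]}}{r^+-r^-}.
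\]
These densities equal $1$ outside $\supp\eta_1$. They are bounded, and Lipschitz in $x$ with values in $L^1$, uniformly in $t$. Since $\beta$ is antisymmetric, \eqref{fcond} holds uniformly in $t$. Also, $\mu[f^t]\rightharpoonup\mu[f_J]$ as $t\to0$. By Proposition~\ref{stab}, for small $t$ the state $\mu':=\mu[f^t]$ has a correction $w'$ satisfying $(iii)$. Properties $(i)$ and $(ii)$ hold by construction.

The function $\int_0^rf^t(x)$ is Lipschitz in $(x,r)$, and its $r$-derivative lies in $[t,C]$ on $[r^-(x),r^+(x)]$. Its inverse $q(x,\cdot):[0,1]\to[r^-(x),r^+(x)]$ is therefore Lipschitz in both variables, with derivative at least $1/C$ in the second. Hence $\mu'$ is the band defined by $\Theta(x,q(x,\cdot))$.
\end{proof}

\subsection{The Dirichlet problem}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Take $M:=M_0+\|\varphi\|_{L^\infty}+2$ and an exhaustion of $\Omega$ by compact sets $\mathcal K_k$. Starting from $(\mu^0,w_0)$, apply Proposition~\ref{narrow} repeatedly, with $\mathcal K=\mathcal K_k$ and $\eps=\eps_k\le\eps_{k-1}/2$. We obtain bands $\mu^k$ with corrections $w_k$.

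The supports of the $\mu^k_x$'s are nested intervals with continuous endpoints, and their lengths tend to zero locally uniformly in $\Omega$. They shrink to a point $\phi(x)\in I$, and $\phi$ is continuous in $\Omega$. Setting $\phi:=0$ in $\Co\Omega$, we have $\mu^k\rightharpoonup\delta_\phi$. The $w_k$'s converge uniformly to some $w$.

Let $u:=\phi+w$. It is bounded, continuous in $\Omega$, and equal to $\varphi$ in $\Co\Omega$. Since $\Xi_{\delta_\phi}(Dw)=G(Du/\ell)$, it is a weak solution by~\eqref{corr} and~\eqref{limit}.

We are free to choose $\eps_{k+1}$ after $(\mu^k,w_k)$ has been built, and $(\delta_\phi,w)$ lies within $2\eps_{k+1}$ of this pair. So, at each stage, we may transfer to the limit any open condition satisfied by $(\mu^k,w_k)$. At stage $0$ we transfer the conditions that $\|w_0\|_{L^\infty}<\|\varphi\|_{L^\infty}+1$ and that $\mu^0$ gives positive mass to both $\{t>M-1\}$ and $\{t<1-M\}$. This proves $(iii)$.

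For $(ii)$, enumerate as $B^1,B^2,\dots$ the balls in $\Omega$ with rational center and radius, and set
\[
\mathcal O_{i,\varrho}(\mu,w):=\varrho^{-n}\iint_{(B^i\times B^i)\cap\{\ell<\varrho\}}\left(\iint|t-t'+Dw|\,d\mu_x(t)\,d\mu_y(t')\right)dx\,dy.
\]
For fixed $i$ and $\varrho$, this is continuous in $(\mu,w)$. Since $\mu^k_x$ has a bounded density, the inner integral for $\mu^k$ is bounded from below by a positive constant. Hence there is $\varrho_k\le1/k$ such that
\[
\mathcal O_{i,\varrho_k}(\mu^k,w_k)>\varrho_k^{1/k}\quad\mbox{for }i=1,\dots,k.
\]
We transfer these inequalities to the limit. If $u\in W^{\sigma,1}(B^i)$, they give
\[
\varrho_k^{1/k}<\mathcal O_{i,\varrho_k}(\delta_\phi,w)\le\varrho_k^\sigma\,[u]_{W^{\sigma,1}(B^i)}\quad\mbox{for all }k\ge i,
\]
which is false for large $k$.
\end{proof}

\subsection{Entire solutions}

\begin{proof}[Proof of Theorem~\ref{thmP}]
We repeat the argument with $\Omega=\R^n$, $M=1$, and $\Z^n$-periodic states, dropping all conditions at the boundary. The space $\V$ now consists of the periodic functions in $W^{s/2,2}_\loc(\R^n)$ with zero mean, and the variational integrals are taken over $[0,1]^n\times\R^n$. Constants are trivially admissible test functions. By periodizing test functions, the resulting equations are equivalent to those with compactly supported test functions in $\R^n$. The initial correction is $w_0=0$, and Lemma~\ref{crit} is unchanged.

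In Proposition~\ref{stab}, Step~1 is the same, with the Poincar\'e inequality on the torus controlling the $L^2$ norm. Only the $L^\infty$ bound in Step~2 needs a change. By the $L^2$ bound, there is $k_0$ independent of $j$ such that $w_j\le k_0$ on half of $[0,1]^n$. Test~\eqref{lin} with $v:=(w_j-k)_+$, where $k>k_0+A$, and let this half play the role of $\Co\Omega$. We get $c(k-k_0-A)\int v\le C\int v$, and conclude as before. Step~2 now gives uniform convergence, so Step~3 is not needed.

In Proposition~\ref{narrow} we take $\eta_k\equiv1$. The frequencies are integers, so all states are periodic. The final iteration is unchanged.
\end{proof}

\section{Solutions with positive differentiability. Proof of Theorem~\ref{thmT}$(ii)$--$(iii)$}\label{secsob}

\noindent
Here we add a function of finite energy to the characteristic function of a set of infinite $s$-perimeter. Pairs of points on the same side of the set feel no flux from it, and they will be enough to balance the flux through the other pairs.

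\subsection{A variational criterion}

Let $\mathcal X$ be the space of functions in $W^{s,1}(\R^n)$ that vanish in $\Co\Omega$. For $p:\R^n\to[0,1]$, define
\[
\Psi_p(x,y,h):=\big\{p(x)p(y)+(1-p(x))(1-p(y))\big\}|h|+\big(p(x)-p(y)\big)h.
\]
This function is $1$-Lipschitz in $h$, and affine in each of $p(x)$ and $p(y)$.

\begin{prop}\label{var}
Let $E\subseteq\R^n$ be measurable, and assume that, for some $c>0$,
\begin{equation}\label{coer}
\iint\Psi_{\chi_E}(Dw)\,d\kappa\ge c\,[w]\quad\mbox{for every }w\in\mathcal X.
\end{equation}
Then there is a weak solution $u$ of $\h u=0$ in $\Omega$, equal to $\varphi$ in $\Co\Omega$, with $u-\chi_E\in W^{s,1}(\Omega)$.
\end{prop}

\begin{proof}
Let $\phi:=\chi_E$ in $\Omega$ and $\phi:=\varphi$ in $\Co\Omega$. For $w\in\mathcal X$, set
\[
\mathcal J(w):=\iint\Phi(x,y,Dw)\,d\kappa,\qquad\Phi(x,y,h):=\ell\left\{\G\Big(\frac{D\phi+h}\ell\Big)-\G\Big(\frac{D\phi}\ell\Big)\right\}.
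\]
The integrand is $1$-Lipschitz in $h$ and vanishes at $h=0$, so $\mathcal J$ is finite.

By~\eqref{Gest}, we have $\Phi\ge|D\phi+h|-|D\phi|-\lambda\ell$. Hence $\Phi\ge\Psi_{\chi_E}-e$ on $\mathcal Q(\Omega)$, where $e:=\lambda\ell$ on $\Omega\times\Omega$ and $e:=\lambda\ell+2+2\|\varphi\|_{L^\infty}$ on the rest of $\mathcal Q(\Omega)$. Also, $\Phi\ge\Psi_{\chi_E}-2|h|$ everywhere. Thus, for every $R>0$,
\begin{equation}\label{Jlow}
\mathcal J(w)\ge c\,[w]-CR^{-s}\|w\|_{L^1}-\iint_{\mathcal Q(\Omega)\cap\{\ell\le R\}}e\,d\kappa.
\end{equation}
The last integral is finite and tends to $0$ as $R\to0$. Since $\|w\|_{L^1}\le C[w]$ on $\mathcal X$, taking $R$ large shows that $\mathcal J$ is coercive.

Up to a subsequence, a minimizing sequence $w_j$ converges in $L^1$ and a.e.\ to some $w\in\mathcal X$. We argue as in the Brezis--Lieb lemma. The function $\Phi(Dw_j)-\Phi(Dw_j-Dw)$ is bounded in modulus by $|Dw|$ and converges a.e.\ to $\Phi(Dw)$. So
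\[
\mathcal J(w_j)=\mathcal J(w)+\mathcal J(w_j-w)+o(1).
\]
Using~\eqref{Jlow} with $R$ arbitrarily small, we get $\liminf_j\mathcal J(w_j-w)\ge0$. Hence $w$ minimizes $\mathcal J$. Its Euler--Lagrange equation says that $u:=\phi+w$ is a weak solution.
\end{proof}

\subsection{Sets of slowly varying density}

We use a martingale construction that goes back to Kahane~\cite{Ka}; see also~\cite{NS}.

\begin{proof}[Proof of Theorem~\ref{thmT}$(ii)$]
Let $\eps=\frac1{2N}$, with $N$ a large integer. We define functions $p_k:\R\to[0,1]$, constant on the $4$-adic intervals of length $4^{-k}$. Set $p_k:=1/2$ for $k\le0$. On an interval of generation $k\ge0$ where $p_k\in\{0,1\}$, let $p_{k+1}:=p_k$. On any other interval, let $p_{k+1}:=p_k+\eps$ on two of the four children and $p_{k+1}:=p_k-\eps$ on the other two. We require each of the two outer children to move toward the value of $p_k$ on the adjacent interval, if that value is different.

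By induction, the values of $p_k$ on adjacent intervals differ by at most $2\eps$. The martingale $p_k$ converges a.e.\ to a characteristic function $\chi_{E'}$. Let $E:=E'\times\R^{n-1}$, and view $p_k$ as a function of $x_1$. It is the average of $\chi_E$ on the $4$-adic cubes of side $4^{-k}$.

We first check~\eqref{coer}, for all $w\in W^{s,1}(\R^n)$. Write $|z|^{-n-s}=\sum_{k\in\Z}K_k(z)$, where $K_k(z):=4^{k(n+s)}\zeta(4^kz)$ and $0\le\zeta\in C_c^\infty(B_1)$. Fix an integer $j\ge1$. The two integrals
\[
\iint\Psi_{\chi_E}(Dw)K_k(x-y)\,dx\,dy\qquad\mbox{and}\qquad\iint\Psi_{p_{k+j}}(Dw)K_k(x-y)\,dx\,dy
\]
become equal if we freeze $K_k$ at the centers of the cubes of side $4^{-k-j}$ and replace $w$ by its averages on these cubes. These two replacements cost at most
\[
C\,4^{ks}\big\{4^{-j}S_w(4^{-k})+S_w(4^{-k-j})\big\}.
\]
By~\eqref{Sest}, the sum of these errors over $k$ is at most $C4^{-js}[w]$. We fix $j$ so that this is at most $[w]/8$.

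Now take $\eps\le4^{-j-1}/5$. On the support of $K_k(x-y)$ we have $|Dp_{k+j}|\le1/5$, and so
\[
\Psi_{p_{k+j}}(h)\ge\Big(\frac12-\frac12|Dp_{k+j}|^2-|Dp_{k+j}|\Big)|h|\ge\frac{|h|}4.
\]
Summing over $k$ gives~\eqref{coer} with $c=1/8$.

Next, define $\sigma_0$ by $4^{-\sigma_0}=\cos\pi\eps$, and take $\eps$ so small that $\sigma_0<s$. On each unit interval, $\int\sin(\pi p_k)=(\cos\pi\eps)^k$ for $k\ge0$. Hence, in each unit cube of the grid, both the measure of $\{0<p_k<1\}$ and $\|\chi_E-p_k\|_{L^1}=2\int p_k(1-p_k)$ are comparable to $4^{-k\sigma_0}$.

If $|h|\le4^{-k}$, then $\chi_E(x+h)=\chi_E(x)$ for a.e.\ $x$ at distance more than $4^{-k}$ from $\{0<p_k<1\}$. So $\chi_E\in W^{\sigma,1}_\loc(\R^n)$ for all $\sigma<\sigma_0$. On the other hand, $\chi_E\notin W^{s,1}((0,1)^n)$, since otherwise the Poincar\'e inequality would give $\|\chi_E-p_k\|_{L^1((0,1)^n)}\le C4^{-ks}$.

The inequality we proved is invariant under translations and dilations of $E$. We place the image of the closed unit cube inside $\Omega$ and apply Proposition~\ref{var}.
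\end{proof}

\subsection{Snowflakes}

For $s$ close to $1$ no cancellation is needed. The estimate below is in the spirit of the fractional Hardy inequalities of Dyda~\cite{Dy}.

\begin{proof}[Proof of Theorem~\ref{thmT}$(iii)$]
Let $3/4\le\sigma<s$, and let $E$, $\Gamma$, and $\mathfrak m$ be as in Proposition~\ref{koch}. Unless stated otherwise, constants depend only on $n$. For a Whitney cube $Q$ of $\R^n\setminus\Gamma$, with side $r_Q$, put $Q^*:=\frac98Q$. Given $w\in C_c^\infty(\R^n)$, let $w_Q$ be its mean on $Q^*$ and $o_Q$ the mean of $|w-w_Q|$ on $Q^*$. If two cubes touch, then $|w_Q-w_{Q'}|\le C(o_Q+o_{Q'})$.

Let $x\in E$ and $y\notin\overline E$ with $\ell\le1$, and let $Q_x,Q_y$ be Whitney cubes containing them. The segment from $x$ to $y$ meets $\Gamma$ at some $\zeta_0$. For $\zeta\in\Gamma\cap B_\ell(\zeta_0)$, join both $x$ and $y$ to $\zeta$ by the chains of Proposition~\ref{koch}. We get
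\[
|Dw|\le|w(x)-w_{Q_x}|+|w(y)-w_{Q_y}|+C\sum_{r_Q\le C\ell}o_Q\big(\chi_{CQ}(x)+\chi_{CQ}(y)+\chi_{CQ}(\zeta)\big).
\]
After averaging in $\zeta$ with respect to $\mathfrak m$, the last characteristic function can be replaced by
\[
C(r_Q/\ell)^{n-\sigma}\chi_{\{\dist(x,Q)\le C\ell\}}.
\]
The $\kappa$-integral of this function over $\{r_Q\le C\ell\}$ is at most
\[
Cr_Q^{n-\sigma}\int_{r_Q/C}^\infty t^{\sigma-s-1}\,dt\le\frac C{s-\sigma}\,r_Q^{n-s}.
\]
Since $\ell\ge c\max\{r_{Q_x},r_{Q_y}\}$, all the other terms contribute at most $C\sum_Qr_Q^{n-s}o_Q$.

The cubes $Q^*$ have bounded overlap, and each lies on one side of $\Gamma$. By Proposition~\ref{bbm}, there is $C_*=C_*(n)$ such that
\[
\iint_{\{D\chi_E\ne0,\ \ell\le1\}}|Dw|\,d\kappa\le\frac C{s-\sigma}\sum_Qr_Q^{n-s}o_Q\le C_*\,\frac{1-s}{s-\sigma}\iint_{\{D\chi_E=0\}}|Dw|\,d\kappa.
\]
Choose $\sigma:=s-2C_*(1-s)$, which is at least $3/4$ if $s\ge s_0(n)$. Then
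\[
\iint\Psi_{\chi_E}(Dw)\,d\kappa\ge\frac13[w]-C\|w\|_{L^1},
\]
and by density this holds for all $w\in W^{s,1}(\R^n)$. Dilating $E$ by a factor $R$ multiplies the last constant by $R^{-s}$. So~\eqref{coer} holds for a large dilation of $E$, which we translate so that its boundary meets $\Omega$.

By Proposition~\ref{koch}$(i)$, the $r$-neighborhood of $\Gamma$ has locally volume $O(r^\sigma)$. Thus $\chi_E\in W^{\sigma',1}_\loc(\R^n)$ for all $\sigma'<\sigma$. Any ball $B$ centered on $\Gamma$ contains, for small $r$, at least $c_Br^{\sigma-n}$ disjoint balls of radius $r$ centered on $\Gamma$. By Proposition~\ref{koch}$(ii)$, each contributes at least $cr^{n-s}$ to $[\chi_E]_{W^{s,1}(B)}$. Since $\sigma<s$, this seminorm is infinite.

Proposition~\ref{var} now proves the claim for $s\ge s_0(n)$. We choose $C_n\ge2C_*$ so large that the claim is empty for smaller $s$.
\end{proof}

\appendix

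\section{A H\"older estimate, a Poincar\'e inequality, and von Koch curves}\label{app}

\noindent
The first result is~\cite[Theorem~2.4]{Co}, with order $s/2$ and $p=2$.

\begin{prop}\label{holder}
Let $a(x,y)$ be measurable and symmetric, with $\Lambda^{-1}\chi_{\{\ell<r_0\}}\le a\le\Lambda$. Let $B$ be a ball, $f\in L^\infty(B)$, and $w\in L^\infty(\R^n)$ with $\iint_{\mathcal Q(B)}|Dw|^2d\kappa<\infty$. Assume that $\iint a\,Dw\,Dv\,d\kappa=\int fv$ for all $v\in W^{s/2,2}(\R^n)$ with compact support in $B$. Then $w$ is H\"older continuous on each compact set $\mathcal K\subseteq B$. The exponent and the norm are controlled by $n$, $s$, $\Lambda$, $r_0$, $B$, $\mathcal K$, $\|w\|_{L^\infty}$, and $\|f\|_{L^\infty}$.
\end{prop}

The second follows from Bourgain, Brezis \& Mironescu~\cite[Theorem~1]{BBM}.

\begin{prop}\label{bbm}
Let $s\in[1/2,1)$, let $Q$ be a cube of side $r$, and let $w\in W^{s,1}(Q)$ have mean $\bar w$. Then
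\[
\int_Q|w-\bar w|\,dx\le C(n)\,(1-s)\,r^s\iint_{Q\times Q}|Dw|\,d\kappa.
\]
\end{prop}

The third collects standard properties of snowflakes.

\begin{prop}\label{koch}
Let $n\ge2$ and $\sigma\in[3/4,1)$. There exist an open set $E\subseteq\R^n$, with boundary $\Gamma\ne\varnothing$, and a measure $\mathfrak m$ on $\Gamma$ with the following properties. They hold for all $\zeta\in\Gamma$ and $0<r\le1$, with constants depending only on $n$.
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item $cr^{n-\sigma}\le\mathfrak m(B_r(\zeta))\le Cr^{n-\sigma}$, and the upper bound holds for all $r>0$.
\item Both $B_r(\zeta)\cap E$ and $B_r(\zeta)\setminus E$ contain a ball of radius $cr$.
\item If $x\notin\Gamma$ and $|x-\zeta|\le2r$, there is a sequence of distinct Whitney cubes of $\R^n\setminus\Gamma$, each touching the next, which starts from a cube containing $x$ and converges to $\zeta$. Each of these cubes has side $r_Q\le Cr$ and lies within distance $Cr_Q$ of $x$ or of $\zeta$.
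\end{enumerate}
\end{prop}

\begin{proof}
Let $E':=E'_\varrho\subseteq\R^2$ be the von Koch snowflake with ratio $\varrho\in(1/4,1/3)$, where $4\varrho^{2-\sigma}=1$. Give each boundary arc of generation $k$ the mass $4^{-k}$. Each such arc lies in an isosceles triangle over its chord, with base angles at most $\pi/6$. From this one checks, uniformly in $\varrho$, that $\partial E'$ satisfies Ahlfors' three-point condition and that the measure is $(2-\sigma)$-regular. By~\cite{Ah,MS}, both sides of $\partial E'$ are then uniform domains with absolute constants. This gives $(i)$--$(iii)$ for $n=2$.

For $n>2$, take $E:=E'\times\R^{n-2}$ and the product of this measure with the Lebesgue measure. To obtain $(iii)$, move inside a planar slice from $x$ to a point at distance comparable to $r$ from $\Gamma$, then along $\R^{n-2}$, and finally inside a planar slice to $\zeta$.
\end{proof}

\end{document}
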